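\documentclass[final,1p,times]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\G}{\mathfrak{g}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ric}{\mathrm{ric}}
\newcommand{\prs}{\langle\;,\;\rangle}

\newtheorem{theo}{Theorem}[section]
\newtheorem{pr}{Proposition}[section]
\newtheorem{co}{Corollary}[section]

\begin{document}

\begin{frontmatter}

\title{On Einstein Lorentzian nilpotent Lie groups with degenerate center: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Boucetta and Tibssirte: if a non abelian nilpotent Lie algebra with an Einstein Lorentzian metric has a nonzero isotropic central vector $e$, then it is Ricci-flat, its center is degenerate and it is a double extension of an abelian Euclidean Lie algebra. We show that the Ricci curvature is given by the usual Euclidean formula, with the sums restricted to an orthonormal basis of a complement of $\R e$ in $e^\perp$. The theorem then follows by substituting vectors in this formula. We use nothing beyond the Koszul formula and linear algebra.
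\end{abstract}

\end{frontmatter}

\section{Introduction}\label{section1}

Let $(M,g)$ be a pseudo-Riemannian manifold with Ricci curvature $\ric$. The metric is Einstein when $\ric=\lambda g$ for a real number $\lambda$, and Ricci-flat when this number is zero (see \cite{besse}). By a theorem of Milnor \cite{milnor}, a non abelian nilpotent Lie group has no left invariant Riemannian Einstein metric. The Lorentzian case is richer. Flat metrics were described in \cite{AM} by a variant of the double extension of Medina and Revoy \cite{MR}, Ricci-flat metrics on 2-step nilpotent groups were treated in \cite{B,GB}, and an example with $\lambda\neq0$ was found in \cite{CR}. Boucetta and Tibssirte \cite[Theorem 4.1]{BT} determined the structure of all Einstein examples with degenerate center, and Tibssirte \cite[Theorem 4.2]{T} extended this result to completely solvable unimodular groups.

The purpose of this note is to simplify the proof of the theorem of Boucetta and Tibssirte. Left invariance allows us to work with a Lorentzian Lie algebra $(\G,\prs)$. Suppose that $\G$ is nilpotent and that its center $Z(\G)$ contains an isotropic vector $e\neq0$. We prove the following.
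\begin{enumerate}
\item If $(f_1,\ldots,f_n)$ is an orthonormal basis of a complement of $\R e$ in $e^\perp$ then, for all $x,y\in\G$,
\[
4\,\ric(x,y)=\sum_{i,j}\langle[f_i,f_j],x\rangle\langle[f_i,f_j],y\rangle-2\sum_i\langle[x,f_i],[y,f_i]\rangle .
\]
\item If $\G$ is Einstein and non abelian, then it is Ricci-flat, $Z(\G)$ is degenerate and $\G$ is a double extension of an abelian Euclidean Lie algebra with admissible data. This is the full statement of \cite[Theorem 4.1]{BT}.
\item The same argument applies to unimodular Lie algebras with nonnegative Killing form, which covers the extension in \cite{T}.
\end{enumerate}

The proofs in \cite{BT} and \cite{T} encode the bracket in $\dim\G$ skew-symmetric structure endomorphisms, expand the Ricci operator in their products and traces, and eliminate terms with a lemma on Lorentzian skew-symmetric maps. The admissibility of the data requires a second curvature computation (\cite[Proposition 4.1]{BT}, \cite[Proposition 4.2]{T}). The degeneracy of the center is a hypothesis in \cite{T}. In \cite{BT} it follows from Corollary 3.1, which rests on a third curvature computation and on Milnor's theorem. Here the formula in item 1 replaces all of these tools.

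Some ideas are kept from these papers. Testing the Einstein equation first on $e$ and then through a trace is the strategy of \cite{BT}, and our use of $\tr(\ad_u)=0$ is taken from \cite{T}. The fact that the trace of the square of a skew-symmetric map killing $e$ depends only on $e^\perp/\R e$ underlies \cite[Lemma 2.2]{BT}, and is familiar from null congruences in general relativity. The simplification comes from applying this idea to both terms of the Ricci curvature, for all vectors at once, before the Einstein equation is used.

Section \ref{section2} establishes the formula. Section \ref{section3} recalls the double extension and proves the theorem and its unimodular version.

\section{Ricci curvature of Lorentzian Lie algebras with an isotropic central vector}\label{section2}

Let $\G$ be a real vector space with an inner product $\prs$ of signature $(-,+,\ldots,+)$, and let $e\neq0$ be isotropic. Choose an isotropic vector $\bar e$ with $\langle e,\bar e\rangle=1$ and an orthonormal basis $(f_1,\ldots,f_n)$ of the Euclidean space $V=\{e,\bar e\}^\perp$. Then $e^\perp=\R e\oplus V$ and
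\begin{equation}\label{norm}
\langle w,w\rangle=\sum_i\langle w,f_i\rangle^2\qquad\text{for all } w\in e^\perp .
\end{equation}
We write $A^*$ for the adjoint of an endomorphism $A$. The trace of $A$ is
\begin{equation}\label{trace}
\tr(A)=\langle Ae,\bar e\rangle+\langle A\bar e,e\rangle+\sum_i\langle Af_i,f_i\rangle .
\end{equation}

Suppose now that $\G$ is a Lie algebra. The Levi-Civita product $u\cdot v=L_uv=R_vu$ is defined by the Koszul formula
\[
2\langle u\cdot v,w\rangle=\langle[u,v],w\rangle+\langle[w,u],v\rangle+\langle[w,v],u\rangle,
\]
so that $L_u$ is skew-symmetric and $\ad_u=L_u-R_u$. The Ricci curvature is the symmetric bilinear form
\[
\ric(x,y)=\tr\big(u\mapsto u\cdot(x\cdot y)-x\cdot(u\cdot y)-[u,x]\cdot y\big).
\]
For $x\in\G$, define a skew-symmetric endomorphism $J_x$ by $\langle J_xu,v\rangle=\langle[u,v],x\rangle$. The next formula is classical (see \cite[Chapter 7]{besse} and \cite{CR}). For completeness we recall its derivation, as in \cite[Section 2]{BT}.

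\begin{pr}\label{classical}
If $\G$ is unimodular, that is, $\tr(\ad_u)=0$ for all $u$, then
\[
4\,\ric(x,x)=\tr(J_x^*J_x)-2\,\tr(\ad_x^*\ad_x)-2\,\tr(\ad_x^2).
\]
\end{pr}

\begin{proof}
By definition, $\ric(x,x)$ is the trace of $R_{x\cdot x}-L_xR_x+R_x(L_x-R_x)$. Since $\tr(R_u)=\tr(L_u)-\tr(\ad_u)=0$ for all $u$, this trace is $-\tr(R_x^2)$. The Koszul formula gives $-2R_x=(\ad_x+\ad_x^*)+J_x$. Square this identity and take traces. The cross terms vanish because the first summand is symmetric and the second is skew-symmetric.
\end{proof}

\begin{pr}\label{key}
If $\G$ is nilpotent and $e$ is central then, for all $x,y\in\G$,
\begin{equation}\label{ricci}
4\,\ric(x,y)=\sum_{i,j}\langle[f_i,f_j],x\rangle\langle[f_i,f_j],y\rangle-2\sum_i\langle[x,f_i],[y,f_i]\rangle .
\end{equation}
\end{pr}

\begin{proof}
Both sides are symmetric and bilinear, so we may take $y=x$. Nilpotency gives unimodularity and $\tr(\ad_x^2)=0$. By \eqref{trace}, any $A$ with $Ae=0$ satisfies $\tr(A^*A)=\sum_i\langle Af_i,Af_i\rangle$. As $e$ is central, this applies to both $\ad_x$ and $J_x$. Moreover $J_xf_i\in e^\perp$, so $\langle J_xf_i,J_xf_i\rangle=\sum_j\langle[f_i,f_j],x\rangle^2$ by \eqref{norm}. Substitute in Proposition \ref{classical}.
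\end{proof}

\section{Einstein Lorentzian nilpotent Lie algebras with an isotropic central vector}\label{section3}

We first recall the double extension of \cite{BT}, whose parameter $\mu$ will always be zero here. Let $V$ be a Euclidean vector space, regarded as an abelian Lie algebra. Let $b\in V$, and let $K,D$ be endomorphisms of $V$ with $K^*=-K$. The \emph{double extension of $V$ with data $(K,D,0,b)$} is the Lorentzian space $\G=\R e\oplus V\oplus\R\bar e$ of Section \ref{section2}, with the skew-symmetric bracket for which $e$ is central and
\begin{equation}\label{model}
[u,v]=\langle Ku,v\rangle e,\qquad[\bar e,u]=Du+\langle b,u\rangle e,\qquad u,v\in V.
\end{equation}
As in \cite{BT}, the data are \emph{admissible} if
\begin{equation}\label{admissible}
KD+D^*K=0\quad\text{and}\quad\tr(K^2)+2\,\tr(D^2)+2\,\tr(DD^*)=0 .
\end{equation}
These conditions can be read off from \eqref{model} and \eqref{ricci}.

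\begin{pr}\label{extension}
\begin{enumerate}
\item[$(i)$] The bracket \eqref{model} is a Lie bracket if and only if $KD+D^*K=0$. The resulting Lie algebra is nilpotent if and only if $D$ is nilpotent.
\item[$(ii)$] Such a nilpotent Lie algebra is Ricci-flat if and only if its data are admissible.
\end{enumerate}
\end{pr}

\begin{proof}
$(i)$ The Jacobi identity is trivial except on triples $(\bar e,u,v)$ with $u,v\in V$, where it reads $\langle KDu,v\rangle+\langle Ku,Dv\rangle=0$. If $\G$ is nilpotent then so is $D$, which is the map induced by $\ad_{\bar e}$ on $e^\perp/\R e$. The converse follows from $[\G,\G]\subset\R e\oplus V$ and $[\G,D^kV]\subset\R e\oplus D^{k+1}V$.

$(ii)$ We have $[f_i,f_j]=\langle Kf_i,f_j\rangle e$ and $[x,f_i]\in\langle x,e\rangle Df_i+\R e$. Hence \eqref{ricci} becomes
\[
4\,\ric(x,y)=-\big(\tr(K^2)+2\,\tr(DD^*)\big)\langle x,e\rangle\langle y,e\rangle .
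\]
Since $\tr(D^2)=0$, this vanishes exactly when the second condition in \eqref{admissible} holds.
\end{proof}

We now come to the theorem of Boucetta and Tibssirte. Its hypothesis on $e$ holds in particular whenever the center is degenerate.

\begin{theo}[{\cite[Theorem 4.1]{BT}}]\label{main}
Let $(\G,\prs)$ be a non abelian nilpotent Lorentzian Lie algebra with $\ric=\lambda\prs$, and let $e\neq0$ be an isotropic vector in $Z(\G)$. Then:
\begin{enumerate}
\item $\lambda=0$ and $Z(\G)$ is degenerate.
\item $\G$ is the double extension of the abelian Euclidean Lie algebra $V\simeq e^\perp/\R e$ with admissible data $(K,D,0,b)$, where $D$ is nilpotent.
\end{enumerate}
\end{theo}

\begin{proof}
Choose $\bar e$, $V$ and $(f_1,\ldots,f_n)$ as in Section \ref{section2} and put $c_{ij}=[f_i,f_j]$. We make four substitutions in \eqref{ricci}.

(a) For $x=y=e$ we get $0=\sum_{i,j}\langle c_{ij},e\rangle^2$. Thus every $c_{ij}$ lies in $e^\perp$.

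(b) For $x=e$ and $y=\bar e$, the right-hand side is now zero. Thus $\lambda=0$.

(c) For $x=y=f_k$, summing over $k$ and using (a), (b) and \eqref{norm}, we get
\[
0=\sum_{i,j,k}\langle c_{ij},f_k\rangle^2-2\sum_{i,k}\langle c_{ki},c_{ki}\rangle=-\sum_{i,j,k}\langle c_{ij},f_k\rangle^2 .
\]
Thus $[V,V]\subset\R e$. For $u\in V$, formula \eqref{trace} then gives $0=\tr(\ad_u)=\langle[u,\bar e],e\rangle$, so $[\bar e,V]\subset\R e\oplus V$. These two inclusions say that the bracket has the form \eqref{model}. By Proposition \ref{extension}, $D$ is nilpotent and the data are admissible.

(d) For $x=y=z\in Z(\G)$ we get $0=\langle z,e\rangle^2\sum_{i,j}\langle Kf_i,f_j\rangle^2$. If $\langle z,e\rangle\neq0$ then $K=0$, so $e^\perp$ is abelian and hence so is $\G=\R z\oplus e^\perp$, which is excluded. Thus $e\in Z(\G)\cap Z(\G)^\perp$, and $Z(\G)$ is degenerate.
\end{proof}

As an application of the proof, we recover the direct implication of \cite[Theorem 4.2]{T}. That result concerns completely solvable unimodular Lie algebras. In such an algebra each $\ad_x$ has real eigenvalues, so the Killing form $B(x,y)=\tr(\ad_x\ad_y)$ is nonnegative.

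\begin{co}
Except for the nilpotency of $D$, Theorem \ref{main} remains true when $\G$ is assumed to be unimodular with nonnegative Killing form instead of nilpotent.
\end{co}

\begin{proof}
By Proposition \ref{classical}, the right-hand side of \eqref{ricci} acquires the term $-2B(x,y)$. This term vanishes when $x$ is central, so (a), (b) and (d) are unchanged. In (c) it adds $-2\sum_kB(f_k,f_k)\leq0$, so the bracket again has the form \eqref{model}, and $KD+D^*K=0$ by the Jacobi identity. Finally $B(\bar e,\bar e)=\tr(D^2)$, so the equation $\ric(\bar e,\bar e)=0$ is the second condition in \eqref{admissible}.
\end{proof}

\end{document}
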